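\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ii}{\langle i\rangle}
\newcommand{\assume}[2]{\medskip\noindent\textbf{#1}. #2\par\medskip}

\title{Approximation and Completion of Positive Tensors\\ via a Volume Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aswani showed that hierarchical decompositions and approximations of a positive tensor can be computed in polynomial time from a few noisy entries. The proof uses Rademacher complexity and self-concordant barriers. We give a short, self-contained proof whose only probabilistic inequality is Markov's. An exponential moment bound is averaged over the feasible set, and the average is bounded below using a shrunken copy of that set. The interior-point method is replaced by Frank--Wolfe steps that have a closed form. We obtain the same error bound and success probability at a smaller arithmetic cost, and the tensor completion theorem follows from the same inequality. We also show that the original convex program can miss the tensor when facets overlap, and we prove the decomposition theorem in that case by translating the feasible set.
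\end{abstract}

\section{Introduction}

A tensor of order $p$ is an array $\psi=(\psi_x)$ whose index $x=(x_1,\ldots,x_p)$ ranges over $\cR=[r_1]\times\cdots\times[r_p]$, where $[s]=\{1,\ldots,s\}$. We assume $r_j\ge2$ and put $r=\max_jr_j$. Scalar functions act on tensors entry by entry, and $\|\cdot\|$ denotes the largest absolute value of an entry.

Best rank-1 approximation is NP-hard for general tensors \cite{hillar}, but Aswani \cite{aswani} found a tractable formulation for positive ones. A tensor with entries in $[M^{-1},M]$ is fitted by a product of $m$ smaller tensors that have $\rho$ entries in total. The main theorem \cite[Theorems 3.9 and 3.10]{aswani} states that $n=\rho/\delta$ noisy, uniformly chosen entries give mean squared error at most
\begin{equation}\label{eq:target}
2M^3\big(\sqrt{m\delta\log(\rho/\delta)}+\epsilon\big)
\end{equation}
with probability at least $1-c_1\delta/\rho$, at arithmetic cost $O(1)(\rho/\delta)^{7/2}\log\big(\mu\rho^2M\log M/(\delta\epsilon)\big)$. Here $\epsilon$ is the solver's tolerance, $\mu$ bounds the noise, and $c_1$ depends only on $\mu,M$. The error is measured against $\psi$ when $\psi$ has the assumed product form, and against its best approximation otherwise. The proof combines McDiarmid's inequality, symmetrization, the contraction principle, Rademacher bounds for linear classes, and the complexity theory of interior-point methods.

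This paper proves the theorem without any of these tools. The statistical part is one application of Markov's inequality to an integral over the feasible set. The computational part rests on the observation that the feasible set has explicit extreme points, so that $\lceil\sqrt n\,\rceil$ Frank--Wolfe steps reach the bound \eqref{eq:target} with $\epsilon=0$. The cost falls to $O(mn^{3/2})$, which is $O((\rho/\delta)^{5/2})$. The whole argument consists of Proposition \ref{prop:sets} and \S\S\ref{sec:error}--\ref{sec:main}, and it uses no cited result.

The ingredients have a history. Turning a variance bound into an exponential moment bound is the basis of fast rates in learning theory \cite{vanerven}, and integrating such a bound against a prior is the PAC-Bayesian method \cite{zhang,audibert}. Shrinking a convex set toward an optimal point is the device of Blum and Kalai \cite{blum} for universal portfolios, also used in \cite{hazan}. The closest statistical results we know concern empirical risk minimization over a convex set of dimension $d$. Mehta \cite[Theorem 1]{mehta} obtains the rate $d\log n/n$ from the central condition and a covering argument. As stated, that bound has a constant depending on $\mu,M$ and does not give \eqref{eq:target} for all $\delta$. Puchkin and Zhivotovskiy \cite{puchkin} obtain the rate $d/n$, which is sharper than ours and is strong enough, by symmetrization, peeling, chaining and Talagrand's inequality. The Frank--Wolfe method \cite{frank} and the analysis we give for it \cite{jaggi} are standard. It has been applied to nonnegative tensor completion with an integer programming oracle \cite{bugg}. Our contribution is to combine these ideas into an elementary proof with the stated constants.

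One case needs more than a new proof. The paper \cite{aswani} poses its problem over a set $\Omega$ and solves it over a set $\Phi$. These describe the same tensors when the factors depend on disjoint groups of indices, as in rank-1 approximation and in completion, but not in general. Our error bound holds for both sets and our cost bound holds for $\Phi$. In \S\ref{sec:overlap} we show that the decomposition theorem fails for the program over $\Phi$ when groups overlap, and we prove its full conclusion for a modified algorithm. We also show that the one remaining reading, polynomial-time approximation over $\Omega$ with overlapping groups, is NP-hard. Finally, \S\ref{sec:completion} derives the completion theorem \cite[Theorem 4.2]{aswani}.

\section{Hierarchical Decompositions in Logarithmic Coordinates}

This section recalls the model of \cite{aswani} and then describes its feasible sets in a form suited to computation.

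\subsection{Definition}

Let $\Gamma$ be a simplicial complex on $[p]$ with facets $F_1,\ldots,F_m$. Write $\cX_k=(x_j)_{j\in F_k}$, and let $\rho_k=\prod_{j\in F_k}r_j$ be the number of values of $\cX_k$. The \emph{effective dimension} is $\rho=\sum_k\rho_k$. A \emph{hierarchical decomposition} is a tensor $e^f$ with $f$ in the linear space
\[
V=\big\{u_1+\cdots+u_m : u_k\text{ depends only on }\cX_k\big\},\qquad \dim V\le\rho.
\]
We store $f$ as the $m$ tables $u_k$, so the factors of the decomposition are $\theta^{(k)}=e^{u_k}$. The complex is \emph{correct} if $\log\psi\in V$, and it is a \emph{partition} if its facets partition $[p]$. Throughout we assume:

\assume{A1}{There is a constant $M>1$ with $\|\log\psi\|\le L$, where $L=\log M$.}

\subsection{Feasible Sets}

The parameter sets $\Omega$ and $\Phi$ of \cite{aswani} describe the following subsets of $V$:
\begin{align*}
K_\Omega&=\big\{\textstyle\sum_ku_k : \|u_k\|\le2L\ \forall k,\ \ \|\sum_ku_k\|\le L\big\},\\
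K_\Phi&=\big\{\textstyle\sum_ku_k : \|u_k\|\le2L\ \forall k,\ \ \sum_k\max u_k\le L,\ \ \sum_k\min u_k\ge-L\big\}.
\end{align*}
Call a set $K$ of tensors \emph{admissible} if it is nonempty, compact and convex, and $\|f\|\le L$ for all $f\in K$. Both sets above are admissible. Define also the symmetric convex set
\[
B=\big\{\textstyle\sum_ku_k:\sum_k\|u_k\|\le1\big\}.
\]

\begin{proposition}\label{prop:sets}
For any $\Gamma$ we have $K_\Phi=L\cdot B$. If $\Gamma$ is a partition, then $K_\Phi=K_\Omega=\{f\in V:\|f\|\le L\}$.
\end{proposition}

\begin{proof}
Clearly $L\cdot B\subseteq K_\Phi\subseteq K_\Omega$. Given $f=\sum_ku_k$, put $a=\sum_k\max u_k$ and $b=\sum_k\min u_k$. Subtract from each $u_k$ the midpoint of its range, and add the sum of these midpoints to $u_1$. This leaves $f$ unchanged and gives $\sum_k\|u_k\|\le\frac12(a-b)+\frac12|a+b|=\max\{a,-b\}$. The right side is at most $L$ for the tables defining a point of $K_\Phi$. For a partition it equals $\|f\|$.
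\end{proof}

\section{Randomized Algorithm and Its Analysis}

We first fix the measurement model. We then show that the excess risk controls the squared error, describe the solver, and prove the deviation inequality. The main theorem follows by combining these three facts. The last subsection deals with overlapping facets.

\subsection{Measurements and Loss Function}

A measurement is a pair $(x,y)$, where $x\in\cR$ is random and $y=(1+z)\psi_x$.

\assume{A2}{The noise $z$ is independent of $x$, has mean zero, and satisfies $\mu^{-1}\le1+z\le\mu$ for a constant $\mu>1$.}

\assume{A3}{We observe $n$ independent copies $(x\ii,y\ii)$ of $(x,y)$.}

The loss is $\ell(a,y)=e^a-ya$, and the risk and empirical risk of a tensor $f$ are
\[
R(f)=\E\,\ell(f_x,y),\qquad \hat R(f)=\frac1n\sum_{i=1}^n\ell(f_{x\ii},y\ii).
\]
For an admissible set $K$, fix a minimizer $f^*$ of $R$ over $K$ and put
\[
\Delta(f)=R(f)-R(f^*),\qquad\hat\Delta(f)=\hat R(f)-\hat R(f^*),\qquad \err(f,g)=\E\big(e^{f_x}-e^{g_x}\big)^2.
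\]
Since $\E[y\mid x]=\psi_x$ and $\ell(\cdot,\psi_x)$ is smallest at $\log\psi_x$, we may and do take $f^*=\log\psi$ whenever $\log\psi\in K$. An \emph{$\epsilon$-solution} is a point $f\in K$ with $\hat R(f)\le\min_K\hat R+\epsilon$. In particular it satisfies $\hat\Delta(f)\le\epsilon$. Arithmetic cost counts an evaluation of $\exp$ or $\log$ as one operation.

\subsection{Error Properties}\label{sec:error}

For $a,b\in[-L,L]$, both $e^a$ and $y$ lie in $(0,\mu M]$. Therefore
\begin{equation}\label{eq:lip}
|\ell(a,y)-\ell(b,y)|\le\mu M|a-b|\le\mu M^2|e^a-e^b|.
\end{equation}
The next statement sharpens \cite[Proposition 3.6]{aswani} and starts from the same optimality condition.

\begin{proposition}\label{prop:curv}
Under $\mathbf{A1}$ and $\mathbf{A2}$, if $K$ is admissible then $\err(f,f^*)\le2M\Delta(f)$ for all $f\in K$.
\end{proposition}

\begin{proof}
With $a=f_x$ and $b=f^*_x$,
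\[
\ell(a,y)-\ell(b,y)-(e^b-y)(a-b)=\int_{e^b}^{e^a}\frac{v-e^b}{v}\,dv\ge\frac{(e^a-e^b)^2}{2M}.
\]
Take expectations. The quantity $\E[(e^b-y)(a-b)]$ is the derivative of $R$ at its minimizer $f^*$ in the direction of $f$, so it is nonnegative.
\end{proof}

\subsection{Computational Properties}

We minimize $\hat R$ over a set $g+\tau B$, where $g\in V$ and $\tau>0$. The set $K_\Phi$ is the case $g=0$, $\tau=L$. Start from $f^0=g$, and for $t=0,1,\ldots$ do the following:
\begin{enumerate}
\item For each facet form the table of residuals
$G_k(\xi)=\frac1n\sum_{i:\,\cX_k\ii=\xi}\big(\exp(f^t_{x\ii})-y\ii\big)$.
\item Choose $k$ maximizing $\sum_\xi|G_k(\xi)|$, and set $v_x=g_x-\tau\operatorname{sign}G_k(\cX_k)$.
\item Set $f^{t+1}=f^t+\lambda_t(v-f^t)$, where $\lambda_t=2/(t+2)$.
\end{enumerate}

\begin{proposition}\label{prop:fw}
If $g+\tau B$ is admissible and $t\ge1$, then $f^t$ is an $(8ML^2/t)$-solution over this set. Each step costs $O(mn+\rho)$ operations.
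\end{proposition}

\begin{proof}
The derivative of $\hat R$ at $f^t$ in the direction $\sum_ku_k$ is $\sum_k\sum_\xi G_k(\xi)u_k(\xi)$. Hence $v$ minimizes the linearization of $\hat R$ at $f^t$ over $g+\tau B$. Let $\epsilon_t=\hat R(f^t)-\min\hat R$. By convexity, the derivative in the direction $v-f^t$ is at most $-\epsilon_t$. Since $\partial_a^2\ell\le M$ and $\|v-f^t\|\le2L$, Taylor's formula gives
\[
\epsilon_{t+1}\le(1-\lambda_t)\epsilon_t+2ML^2\lambda_t^2.
\]
As $\lambda_0=1$ and $(t+1)(t+3)\le(t+2)^2$, induction yields $\epsilon_t\le8ML^2/(t+2)$ for $t\ge1$. A step visits each measurement once per facet, and each table entry a bounded number of times.
\end{proof}

The positions of the measurements in the tables are computed once, in $O(mn\log\rho)$ operations, because $|F_k|\le\log_2\rho$.

\subsection{Risk Consistency via a Volume Argument}

The following inequality takes the place of empirical process theory. We use twice in this paper the scalar bound
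\begin{equation}\label{eq:scalar}
e^t\le1+t+t^2\qquad(|t|\le1).
\end{equation}

\begin{proposition}\label{prop:volume}
Suppose $\mathbf{A1}$--$\mathbf{A3}$ hold and $K$ is admissible of dimension at most $d$, where $d\ge1$. For $0<\gamma<1$, put $\eta=\gamma/(4\mu^2M^5)$ and $Z=(1-\gamma)\Delta-\hat\Delta$. Then for every $s$,
\[
\mathbb P\big(\max\nolimits_KZ\ge s\big)\le\exp\big(2\sqrt{dn}-\eta ns\big).
\]
\end{proposition}

\begin{proof}
Fix $f\in K$ and let $D=\ell(f_x,y)-\ell(f^*_x,y)$, which has mean $\Delta(f)\ge0$. By \eqref{eq:lip} and Proposition \ref{prop:curv}, we have $\eta|D|\le1$ and $\E D^2\le2\mu^2M^5\Delta(f)$. So \eqref{eq:scalar} gives
\[
\E e^{-\eta D}\le1-\eta\Delta(f)+\eta^2\,\E D^2\le e^{-\eta(1-\gamma)\Delta(f)}.
\]
By independence $\E e^{\eta nZ(f)}\le1$. Hence the average $I$ of $e^{\eta nZ}$ over $K$, taken with respect to volume in the affine hull of $K$, satisfies $\E I\le1$.

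Now let $f_0$ maximize $Z$, and let $0<\lambda\le1$. The set $(1-\lambda)f_0+\lambda K$ lies in $K$ and has at least a fraction $\lambda^d$ of its volume. Its points are within $2L\lambda$ of $f_0$, and $Z$ is $2\mu M$-Lipschitz by \eqref{eq:lip}. Since $4\mu ML\eta\le1$, we have $\eta Z\ge\eta Z(f_0)-\lambda$ on this set. Therefore
\[
I\ge\lambda^d\exp\big(\eta n\max\nolimits_KZ-\lambda n\big).
\]
Take $\lambda=\min\{1,\sqrt{d/n}\}$. Then $\lambda n$ and $d\log(1/\lambda)$ are each at most $\sqrt{dn}$. Thus $\max_KZ\ge s$ forces $I\ge\exp(\eta ns-2\sqrt{dn})$, and Markov's inequality finishes the proof.
\end{proof}

From now on let $w=\sqrt{m\rho\log n/n}$.

\begin{theorem}\label{thm:risk}
Suppose $\mathbf{A1}$--$\mathbf{A3}$ hold and $K\subseteq V$ is admissible. With probability at least $1-c_1/n$, where $c_1$ depends only on $\mu,M$, every $f\in K$ satisfies
\begin{equation}\label{eq:risk}
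\err(f,f^*)\le2M\Delta(f)\le w+2M^2\hat\Delta(f),
\end{equation}
and the right side is at most $2w$ whenever $\hat\Delta(f)\le8ML^2/\sqrt n$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:volume} with $d=\rho$, $\gamma=1-1/M$ and $s=w/(2M^2)$. By Proposition \ref{prop:curv}, the event $\max_KZ<s$ implies \eqref{eq:risk}. Set $c_1=\exp(36M^4/\eta^2)$. There is nothing to prove unless $n>c_1$. In that case $\eta ns\ge3\sqrt{\rho n}$, so the event fails with probability at most $e^{-\sqrt{\rho n}}\le1/n$. Also $\sqrt{\log n}\ge6M^2/\eta\ge16M^3L^2$, which gives the last claim.
\end{proof}

\subsection{Polynomial-Time Approximations and Decompositions}\label{sec:main}

Let $n=\rho/\delta$ be an integer, so that $w=\sqrt{m\delta\log(\rho/\delta)}$. We assume $0<\delta\le1$. (If $\delta>1$ and $n\ge3$, then \eqref{eq:target} exceeds $M^2$ and is met by $f=0$.) The algorithm is:
\begin{enumerate}
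\item Measure $n$ entries at independent, uniformly distributed indices.
\item Run $\lceil\sqrt n\,\rceil$ Frank--Wolfe steps over $K_\Phi=L\cdot B$, and call the result $\hat f$.
\item Return the factors $e^{u_k}$ of $e^{\hat f}$.
\end{enumerate}
Under uniform sampling, $\err(f,g)=|\cR|^{-1}\sum_x(e^{f_x}-e^{g_x})^2$ is the average approximation error of \cite{aswani}.

\begin{theorem}\label{thm:main}
Suppose $\mathbf{A1}$--$\mathbf{A3}$ hold, sampling is uniform, and $\Gamma$ is any simplicial complex. Let $K$ be $K_\Omega$ or $K_\Phi$. With probability at least $1-c_1\delta/\rho$, where $c_1$ depends only on $\mu,M$, the following hold.
\begin{enumerate}
\item[\rm(a)] For every $\epsilon\ge0$, every $\epsilon$-solution $f$ satisfies
$\err(f,f^*)\le2M^3\big(\sqrt{m\delta\log(\rho/\delta)}+\epsilon\big)$.
\item[\rm(b)] If $K=K_\Phi$, the output of the algorithm satisfies
$\err(\hat f,f^*)\le2M^3\sqrt{m\delta\log(\rho/\delta)}$.
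\end{enumerate}
The algorithm costs $O(m(\rho/\delta)^{3/2})$ operations, with an absolute implied constant. If $\Gamma$ is a partition, then $K_\Omega=K_\Phi$, and if it is also correct, then $e^{f^*}=\psi$.
\end{theorem}

\begin{proof}
On the event of Theorem \ref{thm:risk}, an $\epsilon$-solution has error at most $w+2M^2\epsilon$, which gives (a). Proposition \ref{prop:fw} gives the cost and $\hat\Delta(\hat f)\le8ML^2/\sqrt n$. So $\err(\hat f,f^*)\le2w$, which gives (b). The last sentence follows from Proposition \ref{prop:sets}.
\end{proof}

Part (a) covers any solver, including the interior-point method of \cite{aswani}. Part (b) shows that a high-accuracy solver is not needed: one run meets \eqref{eq:target} for all $\epsilon$ at once, within the stated cost. The best rank-1 approximation is the case of singleton facets, where $m=p$ and $\rho\le rp$.

\subsection{Overlapping Facets}\label{sec:overlap}

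The identification of $\Omega$ with $\Phi$ in \cite[Proposition 3.3]{aswani} can fail when $\Gamma$ is not a partition. Take $r_1=r_2=r_3=2$, facets $\{1,2\}$ and $\{2,3\}$, and
\[
\log\psi_x=\begin{cases}(-1)^{x_1}L&\text{if }x_2=1,\\(-1)^{x_3}L&\text{if }x_2=2.\end{cases}
\]
Then $\Gamma$ is correct and $\log\psi\in K_\Omega$. In any representation $\log\psi=u_1+u_2$, varying $x_1$ with $x_2=1$ shows $\|u_1\|\ge L$, and likewise $\|u_2\|\ge L$. So $\log\psi$ has positive distance from $K_\Phi$, whereas \eqref{eq:target} tends to zero with $\delta$ and $\epsilon$. Thus \cite[Theorem 3.9]{aswani} is false for the program over $\Phi$.

We restore its conclusion by centering the feasible set at a crude first estimate, built from the ANOVA decomposition \cite{efron}. Let $A_k$ be the operator that averages a tensor over the indices outside $F_k$. The $A_k$ are commuting orthogonal projections, so each $P_k=A_k\prod_{j<k}(\mathrm{Id}-A_j)$ is an orthogonal projection whose range lies in that of $A_k$. Moreover $\sum_kP_k=\mathrm{Id}-\prod_k(\mathrm{Id}-A_k)$ is the identity on $V$. Put
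\[
h_x=\frac{|\cR|}{n}\sum_{i:\,x\ii=x}\log y\ii,\qquad g=\sum_kP_kh,\qquad\Lambda=\log(\mu M).
\]
The tables $A_kh$ come directly from the data, and each $A_j$ acts on them by averaging. So $g$ costs $O(mn\log n)$ operations.

\begin{proposition}\label{prop:pilot}
Suppose $\mathbf{A1}$--$\mathbf{A3}$ hold, sampling is uniform, $\Gamma$ is correct, and $w\le1$. Then $\log\psi\in g+4\Lambda B$ with probability at least $1-2/n$.
\end{proposition}

\begin{proof}
We have $\E h=\log\psi+b\in V$, where $b=\E\log(1+z)$ satisfies $|b|\le\Lambda$. Hence
\[
\log\psi-g=\textstyle\sum_kP_k(\E h-h)-b.
\]
An entry $(P_kh)_{x'}$ is the mean of $n$ independent copies of $X=|\cR|\,(P_k)_{x'x}\log y$. The diagonal entries of $P_k$ are at most those of $A_k$, which equal $\rho_k/|\cR|$. As $P_k$ is an orthogonal projection, the same number bounds the absolute value of each entry of $P_k$ and the sum of squares in each row. So $|X|\le\Lambda\rho_k$ and $\E X^2\le\Lambda^2\rho_k$.

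Let $\lambda=\Lambda^{-1}\sqrt{\log n/(n\rho_k)}$. Then $\lambda|X|\le w\le1$, and \eqref{eq:scalar} gives $\E e^{\pm\lambda(X-\E X)}\le e^{(\log n)/n}$. By Markov's inequality, the entry differs from its mean by more than $3\Lambda\sqrt{\rho_k\log n/n}$ with probability at most $2n^{-2}$. There are $\rho\le n$ table entries in all. With probability at least $1-2/n$, the Cauchy--Schwarz inequality therefore gives $\sum_k\|P_k(\E h-h)\|\le3\Lambda w\le3\Lambda$.
\end{proof}

The modified algorithm returns $\hat f=0$ if $w>1$. Otherwise it runs $\lceil\sqrt n\,\rceil$ Frank--Wolfe steps over $g+4\Lambda B$, using the same measurements.

\begin{theorem}\label{thm:overlap}
Suppose $\mathbf{A1}$--$\mathbf{A3}$ hold, sampling is uniform, and $\Gamma$ is any correct simplicial complex. The modified algorithm costs $O(m(\rho/\delta)^{3/2})$ operations. With probability at least $1-c_1'\delta/\rho$, where $c_1'$ depends only on $\mu,M$, it returns a hierarchical decomposition with $\err(\hat f,\log\psi)\le2M^3\sqrt{m\delta\log(\rho/\delta)}$.
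\end{theorem}

\begin{proof}
If $w>1$, the error is at most $M^2\le2M^3w$. Otherwise consider the nonrandom set $K=\log\psi+8\Lambda B$. It is admissible once $M$ is replaced by $M'=Me^{8\Lambda}$, and it has $f^*=\log\psi$. On the event of Proposition \ref{prop:pilot} we have $f^*\in g+4\Lambda B\subseteq K$. Proposition \ref{prop:fw} then gives $\hat\Delta(\hat f)\le8M'(\log M')^2/\sqrt n$. Theorem \ref{thm:risk}, applied to $K$ and $M'$, bounds the error by $2w$.
\end{proof}

It remains to explain why Theorem \ref{thm:main}(b) is stated for $K_\Phi$. The next result is not used elsewhere.

\begin{proposition}
Let $M=2$ and let $f^*$ minimize $R$ over $K_\Omega$ under uniform sampling. Suppose an algorithm finds, for every $\Gamma$, $\psi$ and $\sigma>0$, some $\hat f\in V$ with $\err(\hat f,f^*)\le\sigma$, with probability at least $0.9$ and in time polynomial in $\rho$ and $1/\sigma$. Then Max-Cut has a randomized polynomial-time algorithm in the same model of computation.
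\end{proposition}

\begin{proof}
Given a graph with $m$ edges and an integer $q\in[m/2,m]$, we decide whether all cuts have at most $q$ edges. Let the facets be the edges and let $r_j=2$. Put $\phi_x=L\operatorname{cut}(x)/q\in[0,2L]$ and $\psi=e^{\min(\phi,L)}$. If all cuts have at most $q$ edges, then $\phi\in K_\Omega$ and $f^*=\phi$. If not, then $\|\phi-f^*\|\ge L/q$. The space $V$ has an orthonormal basis of at most $\rho$ functions with values $\pm1$, so $\|v\|^2\le\rho\,\E v_x^2$ on $V$. In the second case, therefore, $\err(\phi,f^*)\ge16\sigma$ with $\sigma=L^2/(16M^2q^2\rho)$.

Run the algorithm and clip the entries of $\hat f$ to $[-L,L]$, which cannot increase $\err(\hat f,f^*)$. Then $\err(\hat f,\phi)$ is at most $\sigma$ in the first case and at least $9\sigma$ in the second. Sampling $O(\sigma^{-2})$ entries tells these apart.
\end{proof}

\section{Tensor Completion}\label{sec:completion}

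In the completion problem the partition is unknown. We recall the pairwise test that \cite{aswani} uses to find it, and then analyze the test with Proposition \ref{prop:volume}.

\subsection{The Risk Gap}

Let $\Gamma^*$ be the correct partition of least effective dimension. In this section $m$, $\rho$ and $w$ refer to $\Gamma^*$. For $j\ne q$, let $K_{jq}$ be the set of tensors $f$ that depend only on $(x_j,x_q)$ and have $\|f\|\le L$. Let $K^0_{jq}$ consist of those of the form $u(x_j)+v(x_q)$. The \emph{risk gap} and its empirical version are
\[
\mathcal G_{jq}=\min_{K^0_{jq}}R-\min_{K_{jq}}R,\qquad\hat{\mathcal G}_{jq}=\min_{K^0_{jq}}\hat R-\min_{K_{jq}}\hat R.
\]

\assume{A4}{The blocks $\cX_1,\ldots,\cX_m$ of $\Gamma^*$ are mutually independent.}

\assume{A5}{There is $\alpha>0$ with $\mathcal G_{jq}\ge\alpha$ whenever $j\neq q$ lie in the same facet of $\Gamma^*$.}

\noindent Assumption \textbf{A4} is worded pairwise in \cite{aswani}, but the proof of Proposition 4.1 there uses mutual independence. Uniform sampling satisfies it.

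\subsection{Completion Algorithm}

The algorithm of \cite{aswani} is:
\begin{enumerate}
\item Start with the single facet $\{1\}$.
\item For $j=2,\ldots,p$, add $j$ to the first facet whose first element $q$ has $\hat{\mathcal G}_{jq}>\alpha/2$. If there is none, start a new facet $\{j\}$.
\item Return a minimizer $\hat f$ of $\hat R$ over the set $K_\Phi$ of the resulting partition $\hat\Gamma$.
\end{enumerate}

\begin{theorem}\label{thm:completion}
Suppose $\mathbf{A1}$--$\mathbf{A5}$ hold, and let $\eta=1/(16\mu^2M^5)$. With probability at least $1-c_1/n-p^2\exp(2r\sqrt n-\eta\alpha n/4)$, we have $\hat\Gamma=\Gamma^*$ and
\[
0\le R(\hat f)-R(\log\psi)\le\sqrt{m\rho\log n/n}.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:volume} to each $K_{jq}$, with $d=r^2$, $\gamma=1/4$ and $s=\alpha/4$. Outside an event of probability $p^2\exp(2r\sqrt n-\eta\alpha n/4)$, we have $\hat\Delta>\frac34\Delta-\frac\alpha4$ on every $K_{jq}$.

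If $j,q$ share a facet, then $\hat{\mathcal G}_{jq}\ge\min_{K^0_{jq}}\hat\Delta>\frac34\mathcal G_{jq}-\frac\alpha4\ge\frac\alpha2$. If they do not, then by \textbf{A4} the conditional mean $\E[y\mid x_j,x_q]\in[M^{-1},M]$ is a positive function of $x_j$ times a positive function of $x_q$. (Extend each factor to values of probability zero by repeating one of its other values.) Its logarithm minimizes $R$ over $K_{jq}$ and lies in $K^0_{jq}$. Taking this as $f^*$ gives $\hat{\mathcal G}_{jq}\le\max_{K_{jq}}(-\hat\Delta)<\alpha/4$.

Every test is therefore answered correctly, and $\hat\Gamma=\Gamma^*$. Intersect this event with that of Theorem \ref{thm:risk} for the fixed partition $\Gamma^*$. There $f^*=\log\psi$ and $\hat\Delta(\hat f)\le0$, so $0\le\Delta(\hat f)\le w$.
\end{proof}

This contains \cite[Theorem 4.2]{aswani}, where the last term of the probability is $2p^2\exp(-c_2nt^2)$ with $t=\alpha/4-c_3r/\sqrt n$, understood to be nonnegative. Indeed, with $c_3=2/\eta$ our term is $p^2e^{-\eta nt}$. If $\eta\alpha/4\le1$, it is at most $p^2e^{-\eta^2nt^2}$, so we may take $c_2=\eta^2$. If $\eta\alpha/4>1$, the exceptional event in the proof is empty, because $Z\le4\mu ML\le1/\eta$.

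Exact minimizers are not needed. By Propositions \ref{prop:sets} and \ref{prop:fw}, $\lceil64ML^2/\alpha\rceil$ steps find each minimum in $\hat{\mathcal G}_{jq}$ to within $\alpha/8$, and $\lceil\sqrt n\,\rceil$ steps suffice for the final fit. The proof then goes through with $s=\alpha/8$, which replaces $4$ by $8$ in the exponent.

\section{Conclusion}

The approximation and completion guarantees for positive tensors follow from the curvature of the loss, the volume of a shrunken convex set, and the explicit extreme points of $K_\Phi$. With overlapping facets the feasible set has to be translated, after which the same argument applies. We have not tried to optimize $c_1$, which is large. Our treatment of overlapping facets uses uniform sampling, and it would be interesting to extend it to other designs.

\end{document}
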